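\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\D}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fz}{\mathfrak z}
\newcommand{\der}{\mathrm{der}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GK}{GK}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\title[Casimir operators and Weyl algebras]{Casimir operators and Weyl algebras on Braverman-Kazhdan spaces}
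\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of Hsu's theorem on the ring of differential operators on the Braverman-Kazhdan space of a maximal parabolic subgroup: this ring is a simple Noetherian domain, it quantizes the cotangent bundle, and its modules satisfy Bernstein's inequality. A computation of Casimir eigenvalues replaces the harmonic analysis, and the argument also covers types $E$ and $F$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a field $K$ of characteristic zero. Grothendieck's ring $\D(X)$ of differential operators on an irreducible affine $K$-variety $X$ is filtered by order: an endomorphism of $K[X]$ has order at most $m$ if all its $(m+1)$-fold commutators with functions vanish. Three facts are classical for smooth $X$, and can fail in the presence of singularities.
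\begin{enumerate}
\item $\D(X)$ is a domain, simple, and Noetherian on both sides.
\item The symbol map $\gr\D(X)\to K[T^\ast X^{\mathrm{sm}}]$ is an isomorphism.
\item $\D(X)$ is finitely generated, and the Gelfand-Kirillov dimension of a nonzero finitely generated left module $M$ satisfies $\dim X\le \GK(M)\le 2\dim X$.
\end{enumerate}

Consider a parabolic subgroup $P$ of a split, simply connected, almost simple $K$-group $G$. Its \textbf{Braverman-Kazhdan space} $X_P$ is the affine closure of $X_P^\circ:=P^\der\backslash G$. This is a normal variety, usually singular, in which the complement of $X_P^\circ$ has codimension at least two. For a Borel subgroup, (1)-(3) follow from \cite{BBP,LS,GR}. For maximal $P$, Levasseur and Stafford \cite{LS} constructed operators of degree $-1$ and showed that $K[X_P]$ is a simple $\D(X_P)$-module. The following theorem, for $G$ not of type $E$ or $F$, is the main result of Hsu \cite{Hsu}.

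\begin{Thm}\label{thm:main}
For $G$ of any type and any maximal parabolic subgroup $P$, the ring $\D(X_P)$ has properties \textup{(1)-(3)}.
\end{Thm}

Hsu starts from operators obtained by conjugating coordinate functions with the Fourier transform of \cite{BK}. Their existence is proved in \cite{Hsu:asymptotics} through a case-by-case study of intertwining operators, and this causes the restriction on the type. The proof in \cite{Hsu} also uses the gluing method of \cite{BBP} and the finite generation of $K[T^\ast X_P^\circ]$, which Fu and Liu \cite{FL} deduce from the minimal model program. We need none of these results. Besides basic highest weight theory and algebraic geometry, our inputs are Bernstein's inequality for the classical Weyl algebra and the Kawamata-Viehweg vanishing theorem. The latter takes the place of Broer's vanishing theorem in \cite{Hsu}.

The argument runs as follows. In \S\ref{sec:prelim} a polynomial in the Casimir element produces operators $\partial_i$ of degree $-1$ with
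\[
\sum_i\partial_ix_i=b(\theta),\qquad \sum_i x_i\partial_i=\pm b(-\theta).
\]
Here the $x_i$ are coordinates, $\theta$ is a shifted Euler operator, and the roots of $b$ are visibly negative. Simplicity follows at once in \S\ref{sec:basic}. In \S\ref{sec:Dmod} a version of Gauss's lemma shows that exchanging $x_i$ and $\partial_i$ defines an anti-involution of $\D(X_P)$. This symmetry reduces (3) to the classical case, and reduces (2) to operators of nonnegative degree. It also gives the finite generation of $K[T^\ast X_P^\circ]$, and hence the Noetherian property.

Several ideas are borrowed, although we prove what we use. Splitting a filtered homogeneous bundle by a Casimir operator is the method of \v{C}ap and Sou\v{c}ek \cite{CS}. Operators adjoint to the coordinates were studied for minimal nilpotent orbits in \cite{AB}. The use of coprime polynomials in the Euler operator comes from \cite{BBP,Hsu}. The first half of the proof of Theorem \ref{thm:W=D} and the order count in Lemma \ref{lem:order} follow \cite{Hsu}. Estimating GK-dimension by localization follows \cite{LS}, and combining a vanishing theorem with a symmetry follows \cite{GR,Hsu}. For $\mathrm{SL}_n$, symmetries of this kind on cotangent bundles are constructed by quiver methods in \cite{GS}.

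We end with a point about normalization. Proposition \ref{prop:generators} shows that our $x_i$ and $\partial_i$ generate $\D(X_P)$. The operators supplied by the Fourier transform differ from ours by a polynomial in $\theta$, and this polynomial need not be constant. As a result the identity $W_{X_P}=\D(X_P)$ of \cite[Theorem 4.8]{Hsu}, a step in the original proof, fails as stated for quadric cones in an odd number of variables; see Remark \ref{rem:compare}. Proposition \ref{prop:generators} is its corrected form.

\section{Preliminaries}\label{sec:prelim}

The rings, filtrations and dimensions in Theorem \ref{thm:main} are compatible with extension of scalars, and (1)-(3) descend along field extensions. We therefore take $K$ algebraically closed. A product of operators is written $Df$, and the value of $D$ on a function is written $D(f)$. A product of subspaces of an algebra means the span of the products.

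\subsection{Operators on the cone}

Let $P=LN$ be a Levi decomposition of a standard maximal parabolic subgroup, and let $\omega$ be the corresponding fundamental weight. Let $V$ be the irreducible representation of highest weight $\omega$, with highest weight vector $v_P$. Inversion identifies $X^\circ:=X_P^\circ$ with $G/P^\der=Gv_P$, a $\Gm$-bundle over $G/P\subseteq\mathbb PV$. By \cite{VP}, $X:=X_P$ is the cone $X^\circ\cup\{0\}\subseteq V$, and
\[
R:=K[X]=K[X^\circ]=\bigoplus_{n\ge0}R_n,
\]
where $R_n$ is dual to the irreducible representation of highest weight $n\omega$. Let $\{x_i\}$ and $\{v_i\}$ be dual bases of $R_1$ and $V$. Call $x\in R_1$ \textbf{extremal} if it lies in the $G$-orbit of a highest weight vector. The powers $x^n$ of extremal vectors span $R_n$, by irreducibility.

Put $\D:=\D(X)=\Gamma(X^\circ,\D_{X^\circ})$. The symbol map embeds $\gr\D$ in the domain
\[
A:=K[T^\ast X^\circ]=K[T^\ast X^{\mathrm{sm}}].
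\]
Thus $\D$ is a domain and orders add under multiplication. For $0\ne x\in R_1$, the open set $X_x:=\{x\neq0\}$ is smooth and affine, and the vector fields from $\fg$ span its tangent spaces. Hence
\begin{equation}\label{eq:local}
\D[x^{-1}]=\D(X_x)=R[x^{-1}]\,U(\fg);
\end{equation}
see \cite[Chapter 15]{MR}. The Euler operator $E$, which acts on $R_n$ by $n$, gives a grading by \textbf{degree}:
\[
\D=\bigoplus_{\lambda\in\zz}\D_\lambda,\qquad \D_\lambda:=\{D:[E,D]=\lambda D\}.
\]
For a polynomial $p$ and $D\in\D_\lambda$ we have $p(E)D=Dp(E+\lambda)$.

The sum of the roots of $N$ is $2\kappa\omega$ for some rational $\kappa>0$. So the half sums of positive roots of $G$ and $L$ satisfy $\rho=\rho_L+\kappa\omega$. Since $P$ acts on $\det(\fg/\fp^\der)^\ast$ by $2\kappa\omega$, there is a $G$-invariant volume form on $X^\circ$, homogeneous of degree $2\kappa$. The formal transpose $D\mapsto D^t$ for this form is a $G$-equivariant anti-involution of $\D$ preserving order and degree. It fixes $R$, acts by $-1$ on $\fg$, and satisfies
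\[
\theta^t=-\theta,\qquad\text{where }\theta:=E+\kappa.
\]

Call a homogeneous operator \textbf{primitive} if it lies in none of the left ideals $\D(\theta-a)$, $a\in K$. We need an analogue of Gauss's lemma.

\begin{Lem}\label{lem:gauss}
Let $0\ne q\in K[s]$.
\begin{enumerate}
\item If $D$ is primitive, $D'$ is homogeneous and $DD'\in\D q(\theta)$, then $D'\in\D q(\theta)$.
\item If $p\in K[s]$ and $p(\theta)\in\D q(\theta)$, then $q$ divides $p$.
\end{enumerate}
\end{Lem}

\begin{proof}
For (1), cancelling one factor at a time, we may assume $q=s-a$. Write $X_x=U\times\Gm$ with $U$ open in $G/P$. An operator of degree $\lambda$ on $X_x$ is uniquely of the form $x^\lambda p(\theta)$ with $p\in\D(U)[s]$, and it is right divisible by $\theta-a$ exactly when $p(a)=0$. Shrinking $U$ does not affect this condition, and quotients are unique. So divisibility on one chart implies divisibility on all charts, and hence in $\D$. Now
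\[
x^\lambda p(\theta)\cdot x^{\lambda'}p'(\theta)=x^{\lambda+\lambda'}p(\theta+\lambda')p'(\theta),
\]
and (1) follows because $\D(U)$ is a domain. In (2), the remainder of $p$ modulo $q$ gives an element of $\D q(\theta)$ of order less than $\deg q$, so it is zero.
\end{proof}

\subsection{The Weyl algebra}

A \textbf{lowering family} is a $G$-equivariant linear map $V\to\D_{-1}$, $v\mapsto D_v$. It is primitive if $D_v$ is primitive for every $v\ne0$.

\begin{Lem}\label{lem:family}
For each lowering family $D$ there is $J_D\in sK[s]$ such that
\begin{equation}\label{eq:J}
D_v(x^n)=J_D(n)\,x(v)\,x^{n-1}
\end{equation}
for all extremal $x$ and $n\ge 0$. If $D$ is primitive, every lowering family has the form $v\mapsto D_vq(E)$ with $q\in K[s]$.
\end{Lem}

\begin{proof}
For $n\ge1$, the $G$-map $R_n\to R_1\otimes R_{n-1}$, $f\mapsto\sum_ix_i\otimes D_{v_i}(f)$, sends a highest weight vector $x^n$ to a multiple $J_D(n)$ of $x\otimes x^{n-1}$. With $J_D(0)=0$ this gives \eqref{eq:J}. The function $J_D$ is a polynomial, since $x^{-n}D_v(x^n)$ is polynomial in $n$ by the Leibniz rule.

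For a second family $D'$, \eqref{eq:J} gives $D_vJ_{D'}(E)=D'_vJ_D(E)$. If $D$ is primitive, then $J_D\neq0$, and $J_D$ divides $J_{D'}$ by Lemma \ref{lem:gauss}. Now cancel $J_D(E)$.
\end{proof}

The next proposition contains the main computation of the paper.

\begin{Prop}\label{prop:casimir}
There is a primitive lowering family $\partial$, and $\partial_v^t=\epsilon\partial_v$ for a sign $\epsilon$. With $\partial_i:=\partial_{v_i}$ one has
\begin{equation}\label{eq:b}
\sum_i\partial_ix_i=b(\theta),\qquad\sum_ix_i\partial_i=\epsilon\, b(-\theta),
\end{equation}
where $b$ is a nonzero polynomial whose roots are negative rational numbers.
\end{Prop}

\begin{proof}
Choose a composition series $Kv_P=V_0\subset\dots\subset V_h=V$ of $P$-modules, and write the lowest weight of $V_j/V_{j-1}$ as $\omega-\beta_j$. Thus $\beta_0=0$. For $j\ge1$, the Killing form satisfies
\begin{equation}\label{eq:positive}
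(\omega,\beta_j)>0,\qquad(\beta_j,\beta_j+2\rho_L)>0.
\end{equation}
The first inequality holds because the weight $\omega-\beta_j$ differs from $\omega$ and is no longer than $\omega$. The second holds because $\beta_j$ is nonzero and dominant for $L$, as $\omega$ is orthogonal to the roots of $L$.

View $R\otimes V$ as the $G$-module of regular maps $\phi:X^\circ\to V$. Let $\Gamma_j$ be the submodule where $\phi(gv_P)\in gV_j$ for all $g\in G$, and put $\Gamma_{-1}=0$. Then $\Gamma_0=R\iota$, where $\iota=\sum_ix_i\otimes v_i$ is the inclusion. The part of $\Gamma_j/\Gamma_{j-1}$ of degree $n+1$ embeds in the sections of the bundle on $G/P$ with fiber $(V_j/V_{j-1})\otimes K_{-(n+1)\omega}$. By Frobenius reciprocity, this space of sections is zero or irreducible of lowest weight $-n\omega-\beta_j$. So the Casimir element $C\in U(\fg)$ acts on it by
\[
c_j(n):=(n\omega+\beta_j,\,n\omega+\beta_j+2\rho).
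\]

It follows that the matrix differential operator $\Pi:=\prod_{j=1}^h(c_j(E-1)-C)$ maps $R\otimes V$ into $R\iota$. Define $\delta_v$ by $\Pi(f\otimes v)=\delta_v(f)\iota$. Each $x_i\delta_v$ is a matrix coefficient of $\Pi$, so $\delta_v$ is a differential operator on every $X_{x_i}$. Thus $\delta$ is a lowering family. Applying $\Pi$ to $f\iota=\sum_ix_if\otimes v_i$ gives
\begin{equation}\label{eq:product}
\sum_i\delta_{v_i}x_i=\prod_{j=1}^h\big(c_j(E)-c_0(E)\big)=\prod_{j=1}^h\big(2(\omega,\beta_j)\,\theta+(\beta_j,\beta_j+2\rho_L)\big).
\end{equation}
By \eqref{eq:positive}, this polynomial in $\theta$ is nonzero and has only negative rational roots.

Write $\delta_v=\partial_vq(\theta)$ for all $v$, with $\partial_v\in\D$ and $q$ monic of the largest possible degree. Since $\D$ is a domain, $\partial$ is a lowering family. For $a\in K$, the vectors $v$ with $\partial_v\in\D(\theta-a)$ form a proper submodule of $V$, so $\partial$ is primitive. The left side of \eqref{eq:product} is $(\sum_i\partial_ix_i)\,q(\theta+1)$. Lemma \ref{lem:gauss}(2) therefore gives the first identity in \eqref{eq:b}, with $b(\theta)$ a factor of \eqref{eq:product}.

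By Lemma \ref{lem:family}, $\partial_v^t$ is $\partial_v$ times a polynomial in $E$. Transposition preserves order and is an involution, so this polynomial is a sign $\epsilon$. Transposing the first identity in \eqref{eq:b} gives the second.
\end{proof}

As $q$ has rational roots, the family $\partial$ is defined over $\qq$. We define the \textbf{Weyl algebra} $W\subseteq\D$ as the subalgebra generated by the $x_i$, the $\partial_i$, $\fg$ and $E$. It is stable under transposition.

\section{Basic properties of the Weyl algebra}\label{sec:basic}

\subsection{Adjoints}

Let $\tau$ be the anti-involution of $\fg$ that fixes the Cartan subalgebra and exchanges the positive and negative Chevalley generators. Each $R_n$ carries a nondegenerate symmetric form, unique up to a scalar, for which $\tau(\xi)$ is adjoint to $\xi\in\fg$. Take $\{x_i\}$ orthonormal for one such form on $R_1$. Declare the $R_n$ mutually orthogonal. Then each homogeneous endomorphism $D$ of $R$ has an adjoint $D^\dagger$ of the opposite degree.

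\begin{Lem}\label{lem:adjoint}
The forms can be scaled so that $x_i^\dagger=\partial_i$ for all $i$. Then $W^\dagger=W$.
\end{Lem}

\begin{proof}
Consider the maps $R_{n+1}\to R_1\otimes R_n$ given by $f\mapsto\sum_ix_i\otimes x_i^\dagger(f)$ and $f\mapsto\sum_ix_i\otimes\partial_i(f)$. The first is adjoint to multiplication, so it is a nonzero $\fg$-map. The second is a $\fg$-map, and it is nonzero because $b(n+\kappa)\ne0$. Since $R_{n+1}$ occurs once in $R_1\otimes R_n$, the two are proportional. Rescaling the forms one after another makes them equal for all $n$. Finally, $E^\dagger=E$ and $\fg^\dagger=\fg$.
\end{proof}

In particular the $\partial_i$ commute. Put $b_r(s):=b(s)b(s+1)\cdots b(s+r-1)$. Iterating \eqref{eq:b} gives
\begin{equation}\label{eq:br}
b_r(\theta)\in R_r^\dagger R_r,\qquad b_r(-\theta)\in R_rR_r^\dagger.
\end{equation}
The roots of $b_r$ are negative, so
\begin{equation}\label{eq:coprime}
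b_r(s+\lambda)\text{ and }b_r(-s)\text{ are coprime for all }\lambda\in\zz_{\ge0}.
\end{equation}

\subsection{Simplicity}

\begin{Thm}\label{thm:simple}
The ring $\D$ is simple.
\end{Thm}

\begin{proof}
Let $I\neq0$ be a two-sided ideal. Taking commutators with functions shows that $I\cap R\ne0$. This is a $\fg$-submodule of $R$, and the $R_n$ are irreducible and pairwise nonisomorphic, so $I$ contains some $R_r$. Then $1\in I$ by \eqref{eq:br} and \eqref{eq:coprime}.
\end{proof}

\section{$D$-modules}\label{sec:Dmod}

\subsection{The Weyl algebra contains every differential operator}

\begin{Thm}\label{thm:W=D}
We have $\D=W$. In particular, $\D$ is finitely generated and $\dagger$ is an anti-involution of $\D$.
\end{Thm}

\begin{proof}
Let $D\in\D_\lambda$ with $\lambda\ge0$. By \eqref{eq:local}, a large power of each $x_i$ multiplies $D$ and $D^t$ into $W$ from the left. Hence $R_rD$ and $DR_r$ lie in $W$ for large $r$. By \eqref{eq:br}, $W$ contains $b_r(\theta)D=Db_r(\theta+\lambda)$ and $Db_r(-\theta)$. So $D\in W$ by \eqref{eq:coprime}.

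Now let $D\in\D_{-\lambda}$ with $\lambda>0$. Both $R_\lambda D$ and $Dx_1^\lambda$ lie in $\D_0\subseteq W$, and so $b_\lambda(\theta)D\in W$ by \eqref{eq:br}. Taking adjoints, we find that $D':=D^\dagger b_\lambda(\theta)$ and $\partial_1^\lambda D^\dagger$ lie in $\D$. Thus $\partial_1^\lambda D'\in\D b_\lambda(\theta)$. Since $\partial_1$ is primitive, $\lambda$ applications of Lemma \ref{lem:gauss}(1) give $D'\in\D b_\lambda(\theta)$. The eigenvalues of $\theta$ on $R$ are positive, so $b_\lambda(\theta)$ is bijective on $R$ and can be cancelled. Hence $D^\dagger\in\D_\lambda\subseteq W$, and $D\in W^\dagger=W$.
\end{proof}

The automorphism $\mathcal F(D):=(D^t)^\dagger$ of $\D$ sends $x_i$ to $\partial_i$. It plays the role of the Fourier transform.

\subsection{Bernstein's inequality}

Let $(B_k)$ be the filtration by total degree on the classical Weyl algebra $\D(\mathbb A^n)$, so that $\dim B_k=\binom{2n+k}{2n}$. For a nonzero element $m$ of a left $\D(\mathbb A^n)$-module, the map $B_k\to\Hom_K(B_km,B_{2k}m)$ is injective \cite[Lemma 9.4.1]{Cou}. Hence
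\begin{equation}\label{eq:classical}
\dim B_{2k}m\ge(\dim B_k)^{1/2}.
\end{equation}

\begin{Thm}\label{thm:bernstein}
Let $F\ni1$ be a finite-dimensional subspace generating $\D$. There is $c>0$ such that $\dim F^km\ge ck^{\dim X}$ for all $k$ and every nonzero element $m$ of every left $\D$-module $M$. Moreover $\GK(\D)=2\dim X$. In particular, property \textup{(3)} holds.
\end{Thm}

\begin{proof}
Suppose $x$ and $x^\dagger$ act nilpotently on $m$ for every extremal $x$. Then $R_rm=R_r^\dagger m=0$ for large $r$, so $m=0$ by \eqref{eq:br} and \eqref{eq:coprime}, a contradiction. The assertion is independent of the choice of $F$, so we may twist $M$ by $\mathcal F$. We can thus assume that the image $\bar m$ of $m$ in the $\D(X_x)$-module $M[x^{-1}]$ is nonzero for some extremal $x$.

Put $F_0:=K+R_1+\fg$ and $F_1:=F_0+Kx^{-1}$. By \eqref{eq:local}, $F_1$ generates $\D(X_x)$. For $\xi\in\fg$ we have $\xi x^{-k}=x^{-k-1}(x\xi-k\xi(x))$. Hence $F_1x^{-k}\subseteq x^{-k-1}F_0^2$, and by induction
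\begin{equation}\label{eq:denominators}
F_1^k\subseteq x^{-k}F_0^{2k}.
\end{equation}
The set $X_x$ lies over a big cell, so it is isomorphic to $\mathbb A^{\dim X-1}\times\Gm\subset\mathbb A^{\dim X}$. By \eqref{eq:denominators}, $\GK(\D)=\GK(\D(X_x))=2\dim X$. Choose $a$ with $B_1\subseteq F_1^a$. One value of $a$ serves for all $x$, because extremal vectors are conjugate. Then \eqref{eq:denominators} gives $\dim F_0^{4ak}m\ge\dim B_{2k}\bar m$, and \eqref{eq:classical} finishes the proof.
\end{proof}

\subsection{The associated graded algebra}

Put $S:=\gr\D\subseteq A$. Both rings are graded by degree. Let $e\in S_0$ be the symbol of $E$. Its zero scheme in $T^\ast X^\circ$ is a subbundle of corank one, so $eA$ and $eA_0=eA\cap A_0$ are prime ideals of $A$ and $A_0$. Put $d:=\ord\partial_1$.

\begin{Lem}\label{lem:order}
For $0\neq D\in\D_\lambda$ we have $\ord D^\dagger=\ord D+\lambda d$. Hence $\dagger$ induces an algebra involution of $S$ that fixes $e$ and exchanges $S_\lambda$ with $S_{-\lambda}$.
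\end{Lem}

\begin{proof}
For each $k$, the $f\in R_n$ with $\ord f^\dagger\le k$ form a $\fg$-submodule. So $\ord f^\dagger=\ord\partial_1^n=nd$ for all nonzero $f\in R_n$. If $\ord D=m$, some $m$-fold commutator of $D$ with the $x_i$ is a nonzero $f\in R_{\lambda+m}$. Taking adjoints gives
\[
(\lambda+m)d=\ord f^\dagger\le\ord D^\dagger+m(d-1),
\]
that is, $\ord D^\dagger\ge m+\lambda d$. The same inequality for $D^\dagger$ gives equality.
\end{proof}

The obstructions to lifting symbols of degree $\lambda$ are controlled by $H_\lambda:=H^1(T^\ast X^\circ,\OO)_\lambda$. We use the following case of Kawamata-Viehweg vanishing \cite[Theorem 1-2-3]{KMM}: if $\mu:Y\to Y'$ is projective and birational, $Y$ is smooth, and $\mathcal L$ is a globally generated line bundle on $Y$, then $R^i\mu_\ast(\Omega_Y^{\dim Y}\otimes\mathcal L)=0$ for $i>0$.

\begin{Lem}\label{lem:geometry}
\begin{enumerate}
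\item The algebras $A_0$ and $A_{\ge0}$ are finitely generated, and each $H_\lambda$ is a finite $A_0$-module.
\item Each $H_\lambda$ is killed by a power of $e$ and by an element of $A_0-eA_0$.
\item $H_\lambda=0$ for $\lambda\ge0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\fz$ be the one-dimensional center of $\mathrm{Lie}(L)$. The Killing form identifies $(\fg/\fp^\der)^\ast$ with $\fz\oplus\fn$. Thus
\[
Y:=T^\ast X^\circ/\Gm=G\times^P(\fz\oplus\fn)
\]
is a smooth closed subvariety of $\mathbb PV\times\fg$, and $e$ is a linear coordinate on $\fz$. We have $A_\lambda=H^0(Y,\OO(\lambda))$ and $H_\lambda=H^1(Y,\OO(\lambda))$. By Serre's finiteness theorems these modules are finite over $K[\fg]$, and $A_{\ge0}$ is finite over $K[V\times\fg]$. This proves (1).

The morphism $\mu:Y\to\Spec A_0$ is projective. For $0\ne z\in\fz$, the group $N$ acts simply transitively on $z+\fn$. So the open set $\{e\ne0\}\cong G/L\times\Gm$ of $Y$ is affine, and $\mu$ is an isomorphism over $\Spec A_0[e^{-1}]$. Since $A_0$ is normal, the proper birational map $\mu$ is also an isomorphism near the height one prime $eA_0$. This proves (2).

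As a vector bundle on $G/P$, $Y$ is an extension of the trivial line bundle by $T^\ast(G/P)$. So the variety $Y$ has trivial canonical bundle, and the vanishing theorem gives (3).
\end{proof}

\begin{Lem}\label{lem:lift}
We have $S_\lambda=A_\lambda$ for $\lambda\ge0$. For any $\lambda$, the $A_0$-module $A_\lambda/S_\lambda$ is killed by a power of $e$ and by an element of $A_0-eA_0$.
\end{Lem}

\begin{proof}
Let $\mathscr R:=\bigoplus_{m\ge0}\hbar^m\D_{X^\circ}^{\le m}$ be the Rees sheaf of the order filtration. Then $\mathscr R/\hbar\mathscr R$ is the direct image of $\OO_{T^\ast X^\circ}$. Put $\mathcal R:=H^0(X^\circ,\mathscr R)_0$ and $Q:=H^1(X^\circ,\mathscr R)_\lambda$; both are graded by $m\ge0$. Taking cohomology gives an exact sequence of left $\mathcal R$-modules
\[
0\longrightarrow A_\lambda/S_\lambda\longrightarrow Q\xrightarrow{\ \hbar\ }Q\longrightarrow H_\lambda.
\]
If $\lambda\ge0$, then $Q=\hbar Q$ by Lemma \ref{lem:geometry}(3). As $\hbar$ raises $m$, this forces $Q=0$ and proves the first assertion.

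In particular $\mathcal R/\hbar\mathcal R=A_0$, so $\mathcal R$ is Noetherian. For any $\lambda$, the module $Q/\hbar Q\subseteq H_\lambda$ is finitely generated, and hence so is $Q$ by the graded Nakayama lemma. The kernels of the powers of $\hbar$ on $Q$ therefore stabilize, so $\ker\hbar\cap\hbar^kQ=0$ for some $k$. Suppose $u\in A_0$ kills $H_\lambda$, and lift it to $\tilde u\in\mathcal R$. Then $\tilde u^kQ\subseteq\hbar^kQ$, so $u^k$ kills $\ker\hbar=A_\lambda/S_\lambda$. Since $eA_0$ is prime, the second assertion follows from Lemma \ref{lem:geometry}(2).
\end{proof}

\begin{Thm}\label{thm:gr}
The symbol map identifies $\gr\D$ with $K[T^\ast X^\circ]$. This algebra is finitely generated, and $\D$ is left and right Noetherian.
\end{Thm}

\begin{proof}
Let $\lambda>0$. A power of $e$ kills $A_{-\lambda}/S_{-\lambda}$, so to prove $S=A$ it suffices to show that $a\in S$ whenever $a\in A_{-\lambda}$ and $ea\in S$. By Lemma \ref{lem:lift}, $ua\in S$ for some $u\in A_0-eA_0$. Applying $\dagger$ to the relation $u\cdot ea=e\cdot ua$ in $S$ gives
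\[
u^\dagger(ea)^\dagger=e\,(ua)^\dagger.
\]
Now $u^\dagger\notin eA_0$, because $\dagger$ is an automorphism of $S_0=A_0$ fixing $e$. Since $eA$ is prime, $(ea)^\dagger\in eA_\lambda=eS_\lambda$. Applying $\dagger$ again gives $ea\in eS$, so $a\in S$.

It follows that $A=A_{\ge0}+(A_{\ge0})^\dagger$, which is finitely generated by Lemma \ref{lem:geometry}(1). So $\gr\D$ is Noetherian, and therefore $\D$ is Noetherian on both sides.
\end{proof}

Theorems \ref{thm:simple}, \ref{thm:bernstein} and \ref{thm:gr} prove Theorem \ref{thm:main}.

\subsection{Generators and normalization}

This subsection is not needed for Theorem \ref{thm:main}.

\begin{Prop}\label{prop:generators}
The elements $x_i$ and $\partial_i$ generate $\D$.
\end{Prop}

\begin{proof}
Let $W'$ be the subalgebra they generate, and write $J_\partial(s)=sJ_0(s)$. Evaluating on powers of extremal vectors by \eqref{eq:J} gives
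\[
\sum_ix_i\partial_i=EJ_0(E),\qquad\sum_i\xi(x_i)\partial_i=J_0(E)\xi\quad(\xi\in\fg).
\]
So $W'$ contains $J_0(E)\xi$ and, by transposition, $J_0(E^t)\xi$. The factors $J_0(E)$ and $J_0(E^t)$ divide $b(-\theta)$ and $b(\theta)$, so they are coprime. By Theorem \ref{thm:W=D}, it remains to show that $Z:=W'\cap K[\theta]$ equals $K[\theta]$.

The Casimir element acts on $R$ by $(\omega,\omega)E(E+2\kappa)$. Hence $Z$ contains $J_0(E)^2E(E+2\kappa)$ as well as $EJ_0(E)$. Its fraction field contains $(E+2\kappa)/E$, and so equals $K(\theta)$. As $K[\theta]$ is finite over $Z$, the ring $Z$ contains a nonzero ideal of $K[\theta]$. Let $p(\theta)$ generate the largest such ideal. For $f\in K[s]$ we have
\[
\sum_i\partial_if(\theta)x_i=b(\theta)f(\theta+1),\qquad\sum_ix_if(\theta)\partial_i=\epsilon\, b(-\theta)f(\theta-1).
\]
So $p(s)$ divides $b(s)p(s+1)$ and $b(-s)p(s-1)$. A maximal string $a,a+1,\dots,a+k$ of roots of $p$ would satisfy $b(a+k)=b(-a)=0$, that is, $a+k<0<a$. Therefore $p$ is constant.
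\end{proof}

\begin{Rem}\label{rem:compare}
The algebra $W_{X_P}$ of \cite[\S2]{Hsu} is generated by the $x_i$ and a lowering family of order $d_P$. By Lemma \ref{lem:family}, that family is $\partial_vq(E)$ with $\deg q=d_P-d$. Read from the right, a word of degree $-1$ in these generators begins with a subword of degree $0$ followed by some $\partial_vq(E)$. So the word lies in $\D q(E)$. Since $\partial_v$ is primitive, Proposition \ref{prop:generators} shows that
\[
W_{X_P}=\D(X_P)\quad\text{if and only if}\quad d_P=d.
\]

Take $G=\mathrm{Spin}_{2n+1}$ with $n\ge2$, and let $P$ stabilize an isotropic line. Then $X$ is the cone $\sum_ix_i^2=0$ in $\mathbb A^{2n+1}$. The operators
\[
(2E+2n-1)\frac{\partial}{\partial x_i}-x_i\sum_j\frac{\partial^2}{\partial x_j^2}
\]
preserve the ideal of $X$. They form a lowering family with polynomial $s(2s+2n-3)$, so $d\le2$. On the other hand, the nilradical of the dual parabolic is a Heisenberg algebra, and the data of \cite[\S2]{Hsu} are $\Lambda=\{(0,2),(n-\tfrac32,1)\}$. These give $J(s)=s(2s+2n-3)(2s+2n-2)$ and $d_P=3$. Hence $W_{X_P}\ne\D(X_P)$ in this case.

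The discrepancy enters in the last paragraph of the proof of \cite[Theorem 4.8]{Hsu}. Moving $b^{\mathrm{op}}(\partial)$ past $Z_{-\ell}(-E-2s_k-2)$ shifts the argument by $-r$ rather than $r$, and the two resulting polynomials are then not coprime.
\end{Rem}

\end{document}
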